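# Physics-guided design optimization of superconducting quantum devices with guaranteed convergence and an optimal number of simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The layout of a superconducting circuit can be tuned automatically by alternating electromagnetic simulations with updates from an approximate physical model. The ANMod method of Eriksson *et al.* does this without a convergence guarantee. Damping can stabilize it, but its worst-case cost then grows linearly with the factor $K$ by which the modeled sensitivities are uncertain. Here, we present an update whose cost grows only logarithmically with $K$. If the unmodeled crosstalk between design variables has strength $\rho<1$ in some scaling, which need not be known, the update converges from every initial design, respects design bounds and tolerates mesh errors. It reduces an error $R$ to $\varepsilon$ within
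$$O\Big((1-\rho)^{-2}\,\ln[1+(1-\rho)K]\,\ln(R/\varepsilon)\Big)$$
simulations, regardless of the number of design variables. We prove a matching lower bound for $\rho\ge 1/2$ and sufficiently many variables. A variant with a fixed schedule converges without knowing $K$ or $\rho$.

## I. Introduction

Turning a target Hamiltonian into a chip layout requires lengths, widths and junction inductances that produce prescribed frequencies, nonlinearities and decay rates. Every trial layout costs an electromagnetic simulation and a subsequent analysis, for example of energy participation ratios [1]. The number of trials therefore sets the design time.

Databases [2], neural inverse design [3] and learned capacitance models [4] provide candidate layouts quickly. Removing the remaining error requires a loop around the full simulator. Eriksson *et al.* [5] automated this loop with the approximate nonlinear model-based (ANMod) method. After each simulation, it rescales a set of user-supplied proportionalities and solves them for the next design. They reached up to twelve targets in a few iterations.

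Reference [5] also notes that convergence is not guaranteed. In its tests, a model that overestimates a sensitivity converges slowly, and one that underestimates it diverges unless the update is damped. When both errors are present, the damping needed for one variable stalls another. Damped ANMod is a forward-step iteration, and the size-independent guarantee known for such iterations is linear in the ratio $K$ of the extreme sensitivities [6].

Here, we show that this linear dependence can be replaced by a logarithmic one, and that no further improvement is possible in general. We add one extrapolation term to the update, at no additional simulation per iteration, and call the result extrapolated ANMod (X-ANMod). Theorem 1 bounds its cost. Theorem 2 shows that the bound is optimal, up to a universal constant, jointly in the model error, the crosstalk and the accuracy. Theorem 3 shows that the logarithm is needed even for responses with bounded derivatives and no feedback between variables. All results are analytical, and we report no simulations.

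## II. Extrapolated physics-guided optimization

We first state what is assumed of the model, then give the update and its guarantees. The three theorems are proved in the appendices.

### A. Problem formulation

There are $N$ positive design variables $x_i$ and $N$ parameters $y_i$ with targets $y_i^{\rm t}$. As in Ref. [5], the user supplies relations $y_i\propto f_i(y,x)$. Once a simulation at $x$ has returned $y$, ANMod proposes the design $x'$ that solves
$$f_i(y^{\rm t},x')=\frac{y_i^{\rm t}}{y_i}\,f_i(y,x),\qquad i=1,\dots,N. \tag{1}$$
We assume that this solution exists when the design bounds are ignored. With $u_i=\ln x_i$, we define the *response*
$$g_i(u)=\ln x_i-\ln x_i' .$$
One simulation yields the whole vector $g(u)$. ANMod with adjustment rate $\gamma$, applied in these coordinates, is $u\leftarrow u-\gamma g(u)$.

The allowed designs form a box $\Omega$, possibly unbounded, which contains a design $u^*$ that meets the targets. We write $e=u-u^*$. An exact model gives $g=e$. An approximate model misjudges the size of each correction and mixes in the errors of other variables. To measure the mixing, we introduce scales $\sigma_i\ge1$ and the norm $\|e\|=\max_i|e_i|/\sigma_i$.

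We call a response *admissible* if, for some scales $\sigma$ and all $u\in\Omega$,
$$g_i(u)=a_i\,(e_i+c_i),\qquad m\le a_i\le M,\qquad |c_i|\le\rho\,\sigma_i\max\{\|e\|,\delta\}. \tag{2}$$
Here $m>0$ and $0<\rho<1$, and $\delta\ge0$ is a noise floor. The numbers $a_i$ and $c_i$ may change arbitrarily from one simulation to the next. The *model mismatch* and the *crosstalk margin* are
$$K=M/m,\qquad \eta=1-\rho .$$
The scales are properties of the device and are never given to the optimizer.

A sufficient condition can be stated in terms of derivatives. We call a Lipschitz response with $g(u^*)=0$ *regular* if, almost everywhere,
$$m\le\partial_ig_i\le M,\qquad \sum_{j\ne i}|\partial_jg_i|\,\sigma_j\le\rho\,\sigma_i\,\partial_ig_i . \tag{3}$$
Regular responses are admissible with $\delta=0$. To see this, integrate the gradient of $g_i$ along the segment from $u^*$ to $u$, and let $a_i$ be the mean of $\partial_ig_i$. For nonsmooth $g$, first mollify, which preserves the convex conditions (3), and then pass to the limit.

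### B. Update of the design variables

The optimizer has three settings: the adjustment rate $\gamma$, an extrapolation factor $\theta$ and a cycle length $n$. For every variable it stores an anchor $z_i$, the point at which that variable began to move in its present direction.

A cycle starts with $z=u$ and repeats the following steps $n$ times.

1. Simulate the design $u$ and compute $g(u)$ from Eq. (1).
2. For every $i$ with $(u_i-z_i)\,g_i\ge0$, set $z_i=u_i$.
3. Update all variables by
$$u_i\leftarrow u_i-\gamma g_i+\theta\,(u_i-z_i), \tag{4}$$
and clip each to its allowed interval.

For $\theta=0$ this is ANMod. For $\theta>0$, a variable that is pushed repeatedly in one direction takes geometrically growing steps. Its extra step remains a small fraction of the distance it has already traveled. This limits its overshoot relative to its own unknown scale $\sigma_i$, and hence the disturbance it causes elsewhere.

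Growing a step while a sign persists is the idea behind Rprop [7] and its nonlinear Jacobi variants [8]. Discarding momentum after a reversal is known as adaptive restart [9]. Our contributions are the particular rule (4), its global bound and the matching lower bounds.

### C. Convergence guarantee

We define
$$S=\frac{\ln(1+\eta K)}{\eta^{2}}\,\ln\frac R\varepsilon . \tag{5}$$

**Theorem 1.** *Let the response be admissible, and let the initial design in $\Omega$ have error $\|e\|\le R$. Choose*
$$0<\gamma\le\frac1M,\qquad 0<\theta\le\frac{\eta}{2(1+\rho)},\qquad (1+\theta)^n\ge1+\frac{\theta}{\gamma m}. \tag{6}$$
*Then every design from the end of cycle $j$ onward satisfies*
$$\|e\|\le\max\{q^jR,\ \delta\},\qquad q=\frac{1+\rho}{2}. \tag{7}$$
*In particular, take $\gamma=1/M$, $\theta=\eta/4$ and the smallest allowed $n$. Any accuracy $\varepsilon>0$ with $\delta\le\varepsilon\le R/4$ is then reached within $30S$ simulations.*

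A cautious choice of $\gamma$ or $m$ enters the cycle length only through a logarithm. This allows all prior knowledge of the constants to be removed.

**Corollary 1.** *Let the response be admissible, let $\Omega$ have diameter at most $R$ in the norm $\|\cdot\|$, and let $\varepsilon>0$ satisfy $\delta\le\varepsilon\le R$. In cycle $j=1,2,\dots$, use $\gamma=2^{-j}$, $\theta=1/j$ and $n=3j^2$. Then $\|e\|\le\varepsilon$ after at most $(J+1)^3$ simulations, where*
$$J=\Big\lceil\max\Big\{\frac4\eta,\ \log_2M,\ \log_2\frac1m\Big\}\Big\rceil+\Big\lceil\frac2\eta\ln\frac R\varepsilon\Big\rceil .$$

*Proof.* Once $j$ reaches the first term of $J$, conditions (6) hold, because $(1+1/j)^{3j^2}\ge8^j\ge1+4^j$. The error at that time is at most $R$. Apply Theorem 1 to each subsequent cycle, and use $\ln(1/q)\ge\eta/2$ and $\sum_{j\le J}3j^2\le(J+1)^3$. ∎

### D. Optimality

In this subsection, $\delta=0$ and $\Omega=\mathbb R^N$. We first show that no choice of damping gives ANMod a comparable guarantee.

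**Proposition 1.** *There is a regular power-law response with $N=4$ on which ANMod, with any constant adjustment rate, needs at least*
$$\frac{K(1+\rho)-\eta}{2\eta}\,\ln\frac R\varepsilon\ \ge\ \frac{\rho K}{\eta}\ln\frac R\varepsilon \tag{8}$$
*simulations to reduce the error from $R$ to $\varepsilon$.*

*Proof.* Let $A=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}$, $g=(mA\oplus MA)\,e$ and $\sigma_i=1$. This is a power-law device treated with the model $y_i\propto x_i$. Start from $e=R(1,-1,1,1)$. The two halves of $e$ are eigenvectors, with eigenvalues $m\eta$ and $M(1+\rho)$ of ratio $Q=K(1+\rho)/\eta$. For any $\gamma$, one half is multiplied in each step by a factor of modulus at least $(Q-1)/(Q+1)$. Finally, $\ln\frac{Q+1}{Q-1}\le\frac2{Q-1}$. ∎

The same example shows why a crosstalk condition is needed. For $\rho>1$, every parameter still has the modeled trend in its own variable, yet ANMod diverges for every $\gamma>0$.

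We now allow arbitrary methods. A method knows $m$, $M$, $\rho$, $R$, $\varepsilon$ and an initial design with error at most $R$. It may evaluate $g$ at any points, store all results and perform unlimited computation. It must return a design with $\|e\|\le\varepsilon$.

**Theorem 2.** *Let $1/2\le\rho<1$, $K\ge1$ and $\varepsilon\le R/4$. Every deterministic method that succeeds on all continuous admissible responses needs, in the worst case, at least*
$$\min\{S/32,\ \lfloor N/2\rfloor\}$$
*simulations.*

Theorems 1 and 2 identify $\Theta(S)$ as the best guarantee that is independent of $N$. Constant damping misses it by a factor of order $\eta K/\ln(1+\eta K)$. Appendix B also extends the lower bound to randomized methods, for large $N$ and simulators whose errors may vary between calls.

The responses used for Theorem 2 need not satisfy the derivative bounds (3). At fixed $\rho$, however, imposing those bounds does not help. We call a response *acyclic* if the variables can be ordered so that $g_i$ depends only on $u_1,\dots,u_i$.

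**Theorem 3.** *Let $0<\rho<1$, $\lambda=4/\rho$, $K\ge\lambda^2$ and $\varepsilon\le R/\lambda$. Every deterministic method that succeeds on all regular acyclic responses needs, in the worst case, at least*
$$\min\Big\{\big(\lfloor\log_\lambda K\rfloor-1\big)\,\big\lfloor\log_\lambda(R/\varepsilon)\big\rfloor,\ \lfloor N/2\rfloor\Big\}$$
*simulations.*

### E. Comparison to other optimizers

The closest earlier guarantee is due to Davydov *et al.* [6, Theorem 26]. They consider maps that are strongly monotone with parameter $c$ in a weighted maximum norm and whose diagonal derivatives are at most $M$. For such maps, the forward step with rate $1/M$ contracts by the factor $1-c/M$. Regular responses have $c\ge m\eta$, which gives $O(K\eta^{-1}\ln(R/\varepsilon))$ simulations. Deplano *et al.* [10] allow larger constant steps, but Proposition 1 applies to those as well. Since $\ln(1+\eta K)\le\eta K$, our bound is never of larger order. At fixed $\rho$, it replaces $K$ by $\ln K$.

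Chen, Li and Yannakakis [11] find approximate fixed points of maximum-norm contractions with $O(N\log(1/\varepsilon))$ evaluations. That count grows with the device, as does the cost of a finite-difference Jacobian. Space mapping [12] and secant updates [13] refine a model from simulation data and can be very fast near a solution. When they use only simulated parameter values, they are subject to Theorems 2 and 3.

If the scales $\sigma_i$ were known, simultaneous bisection in the spirit of interval methods [14] would remove $K$ altogether. Given $\|e\|\le r$ and $\delta\le r$, move each $u_i$ by $\eta r\sigma_i/2$ against the sign of $g_i$. This sign is correct whenever $|e_i|>\rho r\sigma_i$, so the new error is at most $qr$. The dependence on $K$ in Eq. (5) is thus the price of not knowing the scales of the crosstalk.

## III. Application in circuit quantum electrodynamics

We now translate the assumptions into properties of a circuit and evaluate the bounds.

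### A. Qubit–resonator systems and larger chips

In a suitable order of the variables, the models in Tables I and III of Ref. [5] have the form
$$f_i=x_i^{\,p_i}\,h_i(x_{<i},y_{<i}).$$
For a single qubit and its resonator, the exponents $p_i$ are $-1$, $-1$, $-\tfrac12$, $2$ and $1$. They belong to the resonator frequency, anharmonicity, qubit frequency, dispersive shift and decay rate, respectively. Equation (1) gives
$$g_i=\frac1{p_i}\left[\ln\frac{y_i}{y_i^{\rm t}}+\ln\frac{h_i(x'_{<i},y^{\rm t}_{<i})}{h_i(x_{<i},y_{<i})}\right].$$
Suppose first that each simulated $y_i$ depends only on $x_1,\dots,x_i$. The second logarithm then involves only earlier variables. The response is acyclic, and
$$\partial_ig_i=\frac1{p_i}\,\frac{\partial\ln y_i}{\partial\ln x_i}.$$
Thus $m$ and $M$ bound the ratio of the true exponent to the assumed one, and $m>0$ expresses that the trends are correct.

A real device also has feedback, such as the loading of a qubit by its coupling pad. To include it, define the crosstalk matrix by $P_{ij}=\sup_\Omega|\partial_jg_i|/\partial_ig_i$ for $j\neq i$ and $P_{ii}=0$.

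**Corollary 2.** *Let $g$ be continuously differentiable, with $g(u^*)=0$ and $m\le\partial_ig_i\le M$. Suppose that $P=P_0+P_1$ with nonnegative matrices such that*

- *$P_0^{\,d+1}=0$ and the row sums of $P_0$ are at most $C$;*
- *the row sums of $P_1$ are at most $1/(3W)$, where $W=\sum_{k=0}^d(3C)^k$.*

*If initially $\max_i|e_i|\le R$, then X-ANMod with $\gamma=1/M$, $\theta=1/4$ and the smallest allowed $n$ reaches $\max_i|e_i|\le\varepsilon<R$ within*
$$\left\lceil\frac{\ln(1+K/4)}{\ln(5/4)}\right\rceil\left\lceil\frac{\ln(WR/\varepsilon)}{\ln(3/2)}\right\rceil$$
*simulations.*

*Proof.* Set $\sigma=\sum_{k=0}^d(3P_0)^k\mathbf 1$. Then $1\le\sigma_i\le W$ and $P_0\sigma=(\sigma-\mathbf 1)/3$, while $P_1\sigma\le\mathbf 1/3$. Hence Eq. (3) holds with $\rho=1/3$. Apply Eq. (7) until $\|e\|\le\varepsilon/W$. ∎

The one-way crosstalk $C$ may be arbitrarily strong, and it is not an input to the optimizer. This covers the simplified models of Ref. [5] that ignore the dependence of the dispersive shift on the detuning, provided the box excludes the resonances at which that shift diverges.

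In the dependency pattern of those tables, the longest chain runs from a pad width through a junction inductance to a coupling dimension. Hence $d=2$, however many qubits, couplers and resonators are added. The simulation count does not grow with the chip as long as $K$ and $C$ stay bounded and the total feedback on each variable obeys the stated limit. That limit is an assumption on the layout, which we have not tested against full-wave data.

### B. Effect of the model mismatch

Table I evaluates the two worst-case bounds.

**Table I.** Simulations for a hundredfold error reduction at $\rho=1/3$, calculated from Eq. (8) and from Theorem 1 with $\gamma=1/M$ and $\theta=1/4$.

| Mismatch $K$ | Best constant damping: at least | X-ANMod: at most |
|---|---|---|
| $10$ | 44 | 72 |
| $10^2$ | 459 | 180 |
| $10^3$ | 4603 | 300 |
| $10^4$ | 46050 | 432 |

The bound gives no advantage for a well-calibrated model. The gain arises when little is known beyond the trends, or when an exponent varies strongly over the box. For example, a capacitance $C_0+cw$ has the local exponent $cw/(C_0+cw)$, which tends to zero for small widths $w$.

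The speed of ANMod on easy problems can be retained. Since Theorem 1 holds from every starting point, one may run ANMod, clipped to $\Omega$, while each update halves $\max_i|g_i|$, and switch to Eq. (4) when that first fails.

### C. Effect of mesh errors

Suppose the ideal response is admissible with crosstalk $\rho_0$ and $\delta=0$. Let meshing add an arbitrary error of size at most $m\sigma_i\nu$ to $g_i$. Then $|c_i|\le\sigma_i(\rho_0\|e\|+\nu)$, so Eq. (2) holds with
$$\rho=\frac{1+\rho_0}{2},\qquad\delta=\frac{2\nu}{1-\rho_0}.$$
By Eq. (7), the design reaches this noise floor and stays within it. The extrapolation therefore does not accumulate mesh errors.

## IV. Conclusion

One extrapolation term gives physics-guided design optimization a global convergence guarantee whose cost is logarithmic in the model mismatch and independent of the number of variables. Among size-independent guarantees for admissible responses with $\rho\ge1/2$, the simulation count is optimal up to a universal constant. At fixed crosstalk, it is also optimal for regular acyclic responses.

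The guarantee requires correctly identified modes and a feasible target. The lower bounds do not cover solvers that return geometric derivatives, and they leave room for faster methods at small $N$. The optimal dependence on $1-\rho$ within the smaller class of regular responses remains open.

## Appendix A: Proof of Theorem 1

Dividing $u_i$, $z_i$ and $g_i$ by $\sigma_i$ leaves the update unchanged, so we may take $\sigma_i=1$. Consider a cycle that starts with $\|e\|\le r$, where $r\ge\delta$. We show that $\|e\|\le r$ throughout the cycle and that $\|e\|\le qr$ at its end. Equation (7) then follows by induction.

**Overshoot is bounded.** Assume that all iterates of the cycle so far have error at most $r$. Then $|c_i|\le\rho r$ and $|z_i-u_i^*|\le r$.

Suppose $g_i>0$. Equation (2) and $\gamma M\le1$ give
$$e_i>-\rho r,\qquad \gamma g_i\le e_i+\rho r .$$
After step 2 of the update, $0\le z_i-u_i\le(1+\rho)r$. The new error before clipping therefore satisfies
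$$e_i\ \ge\ e_i'\ \ge\ -\rho r-\theta(1+\rho)r\ \ge\ -qr .$$
Clipping only shortens the step, so these bounds survive it. With the symmetric argument for $g_i<0$, we obtain
$$g_i>0\ \Rightarrow\ -qr\le e_i'\le e_i,\qquad g_i<0\ \Rightarrow\ e_i\le e_i'\le qr. \tag{A1}$$
If $g_i=0$, the anchor is reset and the variable does not move. Thus $\|e\|\le r$ persists. Moreover, each of the inequalities $e_i\le qr$ and $e_i\ge-qr$, once true, stays true for the rest of the cycle.

**Every variable makes progress.** Suppose that $e_i>qr$ at the end of the cycle. By Eq. (A1), this held throughout. Hence $g_i>m(q-\rho)r$ in every step, and the anchor stayed at the starting value. Clipping never acted on this variable, because the lower end of its interval is at most $u_i^*$.

The distance $t_k=z_i-u_i$ traveled after $k$ steps thus obeys
$$t_0=0,\qquad t_{k+1}\ge(1+\theta)\,t_k+\gamma m(q-\rho)r .$$
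By Eq. (6),
$$t_n\ge\gamma m(q-\rho)r\,\frac{(1+\theta)^n-1}{\theta}\ge(q-\rho)r=(1-q)r .$$
The final error is then at most $r-(1-q)r=qr$, a contradiction. The case $e_i<-qr$ is symmetric.

**Counting.** For $\gamma=1/M$ and $\theta=\eta/4$, the cycle length is the ceiling of $\ln(1+\theta K)/\ln(1+\theta)$. This ratio is at least one, and $\ln(1+\theta)\ge\eta/5$. Hence $n\le10\ln(1+\eta K)/\eta$. The number of cycles is at most $\lceil2\eta^{-1}\ln(R/\varepsilon)\rceil\le3\eta^{-1}\ln(R/\varepsilon)$. The product is at most $30S$. ∎

## Appendix B: Proof of Theorem 2

We construct the response while the method runs, following the resisting-oracle technique [15]. The idea is to make variables with distant targets indistinguishable from variables with nearby targets. A short move leaves the former far from their targets. A long move makes one of the latter overshoot, and the resulting crosstalk hides the difference.

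By rescaling and translating, take $m=1$, $M=K$ and initial design $0$. We may assume that the method never repeats a query. We treat its returned design as one more query, unless that point has already been queried.

### 1. Construction

Set
$$\lambda=\rho^{-4},\qquad n=1+\Big\lfloor\log_\lambda\frac{1+\eta K}{\rho}\Big\rfloor ,$$
and let $T$ be the largest integer with $R\rho^{2T-1}>\varepsilon$.

Form groups $\ell=0,\dots,T-1$ of $2n$ variables each, with radii $s_\ell=R\rho^{2\ell}$. The groups are used in order, for $n$ queries each. If $N<2nT$, shorten the construction to $\lfloor N/2\rfloor$ queries, with two variables per query. Any leftover variable has $\sigma_i=1$, $u_i^*=0$ and $g_i=u_i$. If the method stops early, complete the construction with arbitrary new queries.

Consider query $k\in\{0,\dots,n-1\}$ of the current group, made at $u$, and write $s=s_\ell$. Among the unassigned variables of this group, choose the two with the largest values $u_i$.

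- The largest receives *type $k$*: $\sigma_i=\lambda^k$ and $u_i^*=-s$.
- The second receives the *far type*: $\sigma_i=K$ and $u_i^*=Ks$.

With $h=(1-\rho^2)Ks$, return
$$g_i=\begin{cases}u_i-u_i^*&\text{for assigned variables,}\\ u_i-h&\text{for unassigned variables of the current group,}\\ u_i&\text{for variables of later groups.}\end{cases} \tag{B1}$$
Every variable of group $\ell$ has $|u_i^*|\le\sigma_is_\ell$, so the initial error is at most $R$.

### 2. Every query has a large error

Let $D=\|u-u^*\|$ be the error of this query in the completed construction. We claim that
$$D\ge\rho s,\qquad D\ge\frac{u_i+s}{\lambda^k}\quad\text{for every still unassigned $i$ of the group.} \tag{B2}$$
The second inequality holds because the variable of type $k$ has the largest value.

For the first, suppose the new far variable has a value of at most $\eta Ks$. Its scaled error is then at least $\rho s$. Otherwise, the variable of type $k$ also exceeds $\eta Ks$, and its scaled error is at least $(1+\eta K)s/\lambda^k\ge\rho s$.

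### 3. Every answer is admissible

For assigned variables, take $a_i=1$ and $c_i=0$.

For variables of later groups, take $a_i=1$ and $c_i=u_i^*$. Then $|c_i|\le\sigma_i\rho^2s\le\rho\sigma_iD$.

For an unassigned variable of the current group that later becomes far, take $a_i=1$. Then $c_i=Ks-h=\rho^2Ks\le\rho KD$.

It remains to treat a variable that later receives a type $j>k$. It has $e_i=u_i+s$ and $g_i=e_i-(h+s)$. Put $b=\max\{e_i,\rho s\}$. By Eq. (B2), its allowed crosstalk is
$$\rho\lambda^jD\ge\rho\lambda b=\rho^{-3}b .$$
The choice $a_i=a$ requires $c_i=c(a)$, where $c(a)=(e_i-h-s)/a-e_i$. We have $c(1)<0$. If $c(K)\ge0$, some $a\in[1,K]$ gives $c(a)=0$. Otherwise take $a=K$, for which
$$|c(K)|=\Big(1-\frac1K\Big)e_i+\frac sK+(1-\rho^2)s\ \le\ \frac{2-\rho^2}{\rho}\,b\ \le\ \rho^{-3}b .$$
Here we used $e_i\le b\le b/\rho$, $s\le b/\rho$ and $\rho^2(2-\rho^2)\le1$.

To obtain a continuous response, interpolate the finitely many answers continuously. Then clip each $g_i(u)$ to the interval of values allowed by Eq. (2). The endpoints of this interval are continuous in $u$, and the clipping changes none of the answers.

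### 4. Counting

Each of the first $\min\{nT,\lfloor N/2\rfloor\}$ queries has error at least $R\rho^{2T-1}>\varepsilon$. A method with fewer simulations than this therefore returns an inaccurate design.

Let $X=\ln(R/\varepsilon)/\ln(1/\rho)$, so that $X\ge2$. Then
$$T\ge\frac{X-1}{2}\ge \frac X4,\qquad n\ge\frac{\ln(1+\eta K)}{4\ln(1/\rho)} .$$
For $\rho\ge1/2$, convexity gives $\ln(1/\rho)\le2\eta\ln2<\sqrt2\,\eta$. Hence $nT\ge S/32$. ∎

### 5. Randomized methods

Suppose the simulator may choose $a_i$ and $c_i$ anew in each call, as Theorem 1 permits. Enlarge the groups, and draw all types before the run, independently and uniformly from the $n+1$ possibilities.

At query $k$ of a group, sort its undisclosed variables by decreasing $u_i$. Disclose the types of the first $2\beta$, for an integer $\beta$, and disclose all variables of type $k$. Answer by Eq. (B1), reading "assigned" as "disclosed". At the end of a group, disclose its remaining variables.

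Before this query, the undisclosed types are conditionally independent and uniform on $k,\dots,n-1$ and the far type. Except with probability at most $2[n/(n+1)]^\beta$, the first $\beta$ variables therefore include one of type $k$, and the next $\beta$ include a far one. Equation (B2) and the admissibility check then hold as before. If this event fails, or the group runs out of variables, answer $g=e$ from then on.

A group cannot run out if it contains at least $2\beta n$ far variables. Take $\beta$ large, and then take the groups large. A union bound shows that any randomized method with fewer than $S/32$ simulations fails with probability arbitrarily close to one.

## Appendix C: Proof of Theorem 3

We keep the normalization, the groups and the conventions for small $N$ and early stopping from Appendix B. The constants are now
$$\lambda=4/\rho,\qquad n=\lfloor\log_\lambda K\rfloor-1,\qquad T=\lfloor\log_\lambda(R/\varepsilon)\rfloor,\qquad s_\ell=R\lambda^{-\ell}.$$
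We write $t_+=\max\{t,0\}$.

### 1. Construction

For a group of radius $s$ and for $B\ge0$, define
$$F(t,B)=\max\{\min(t,Kt)-Ks,\ K(t-B)\}.$$
Comparing the two branches gives three properties:

- (F1) $F(t,0)=Kt$.
- (F2) The only zero in $t$ is $\min\{Ks,B\}$.
- (F3) $F(t,B)$ is independent of $B$ for $B\ge s+t_+$.

Each query assigns one *near* and one *far* variable. Let $I_k$ be the set of near variables of the current group that were assigned before its query $k$. Let $D_<(u)$ be the largest scaled error among the variables of earlier groups, with $D_<=0$ for the first group. With empty maxima equal to zero, define
$$Z_k=s+\max_{j\in I_k}(u_j)_+,\qquad E_k=\max\Big\{D_<,\ \max_{j\in I_k}\frac{(u_j)_+}{\sigma_j}\Big\},$$
$$B_k=Z_k\,\min\{1,\ (2-E_k/s)_+\}.$$

At query $k$, the unassigned variable of the group with the largest value becomes near, and the second largest becomes far. Their scales and complete response functions are
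$$\text{near:}\quad\sigma_i=\lambda^{k+1},\qquad g_i=F(u_i,B_k),$$
$$\text{far:}\quad\sigma_i=K,\qquad g_i=F\big(u_i,\ \max\{B_k,\ \rho K(s-E_k)_+\}\big).$$
Assigned variables answer with these functions. The remaining variables of the group answer $F(u_i,B_{k+1})$, and variables of later groups answer $Ku_i$.

Each $g_i$ depends only on $u_i$ and on variables assigned earlier. The response is therefore acyclic, and (F2) determines each $u_i^*$ at the time of assignment.

### 2. The response is regular

In the scaled norm, $E_k$ has Lipschitz constant at most $1$, and $Z_k$ at most $\lambda^k$. Wherever $E_k\le2s$, we have $Z_k\le3\lambda^ks$. Elsewhere $B_k=0$. By the product rule, $B_k$ has Lipschitz constant at most $4\lambda^k=\rho\lambda^{k+1}$.

Since $\lambda^{k+1}\le K$, the second argument of $F$ has Lipschitz constant at most $\rho\sigma_i$ for both types, and it does not involve $u_i$. On the first branch of $F$, the slope $\partial_ig_i$ is $1$ or $K$ and there is no crosstalk. On the second branch, the slope is $K$ and $\sum_{j\ne i}|\partial_jg_i|\sigma_j\le K\rho\sigma_i$. Thus Eq. (3) holds.

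### 3. Every query has a large error

By (F2) and induction, the near variable of query $k$ has
$$0\le u_i^*\le Z_k(u^*)\le(k+1)s\le\sigma_is/4 .$$
Hence $E_k(u^*)\le s/4$, and every far variable has $3\rho Ks/4\le u_i^*\le Ks$. In particular, the initial error is at most $R$.

Consider query $k$. If its near variable has a value of at least $\lambda^{k+1}s$, the scaled error of that variable is at least $3s/4$. Otherwise, its far variable has a value below $\lambda^ns\le\rho Ks/4$, and hence a scaled error of at least $\rho s/2$. In both cases,
$$\max_{i\in\text{group }\ell}\frac{|e_i|}{\sigma_i}\ \ge\ \frac{\rho s_\ell}{2}=2s_{\ell+1}. \tag{C1}$$

### 4. The final functions reproduce all answers

We must check the answers that a variable $i$ gave before it was assigned.

At a query belonging to an earlier group, Eq. (C1) gives $D_<\ge2s$. The second argument of $F$ then vanishes for both types. By (F1), the final function gives $Ku_i$, as was answered.

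Now let $u$ be query $k$ of the variable's own group, and let the variable be assigned at query $k'>k$. At this point $u$, every near variable assigned after query $k$ has a value no larger than that of the near variable of query $k$. It also has a larger scale. Therefore
$$Z_{k'}(u)=Z_{k+1}(u),\qquad E_{k'}(u)=E_{k+1}(u),\qquad B_{k'}(u)=B_{k+1}(u).$$
This settles the near type. For the far type, the additional term is nonzero only if $E_{k+1}(u)<s$. In that case $B_{k+1}(u)=Z_{k+1}(u)\ge s+(u_i)_+$, so the term has no effect, by (F3).

All answers thus come from a single regular acyclic response. By Eq. (C1), each of the first $\min\{nT,\lfloor N/2\rfloor\}$ queries has error at least $2R\lambda^{-T}>\varepsilon$. ∎

## References

[1] Z. K. Minev *et al.*, Energy-participation quantization of Josephson circuits, npj Quantum Inf. **7**, 131 (2021).

[2] S. Shanto *et al.*, SQuADDS: A validated design database and simulation workflow for superconducting qubit design, Quantum **8**, 1465 (2024).

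[3] O. Seidel *et al.*, Component-level inverse design of transmon qubits using neural networks, arXiv:2607.20795 (2026).

[4] S. A. Shanto, S. Das and E. M. Levenson-Falk, QCap: a physics-corrected graph neural network for the capacitance matrix of any planar superconducting device layout, arXiv:2611.22057 (2026).

[5] A. M. Eriksson, L. J. Splitthoff, H. V. Upadhyay, P. Campana, N. Pittan Narendiran, K. Helambe, L. Andersson and S. Gasparinetti, Automated, physics-guided, multi-parameter design optimization for superconducting quantum devices, arXiv:2508.18027 (2025).

[6] A. Davydov, S. Jafarpour, A. V. Proskurnikov and F. Bullo, Non-Euclidean monotone operator theory and applications, J. Mach. Learn. Res. **25** (2024), arXiv:2303.11273.

[7] M. Riedmiller and H. Braun, A direct adaptive method for faster backpropagation learning: the RPROP algorithm, Proc. IEEE Int. Conf. Neural Networks, 586 (1993).

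[8] A. D. Anastasiadis, G. D. Magoulas and M. N. Vrahatis, Improved sign-based learning algorithm derived by the composite nonlinear Jacobi process, J. Comput. Appl. Math. **191**, 166 (2006).

[9] B. O'Donoghue and E. Candès, Adaptive restart for accelerated gradient schemes, Found. Comput. Math. **15**, 715 (2015).

[10] D. Deplano, S. Grammatico and M. Franceschelli, Non-Euclidean enriched contraction theory for monotone operators and monotone dynamical systems, arXiv:2506.17990 (2025).

[11] X. Chen, Y. Li and M. Yannakakis, Computing a fixed point of contraction maps in polynomial queries, arXiv:2403.19911.

[12] J. W. Bandler *et al.*, Space mapping: the state of the art, IEEE Trans. Microw. Theory Tech. **52**, 337 (2004).

[13] C. G. Broyden, A class of methods for solving nonlinear simultaneous equations, Math. Comp. **19**, 577 (1965).

[14] A. Neumaier, *Interval Methods for Systems of Equations* (Cambridge University Press, 1990).

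[15] A. S. Nemirovsky and D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization* (Wiley, 1983).
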